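\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\td}{\tilde}
\newcommand{\pa}{\partial}
\newcommand{\nb}{\nabla}
\newcommand{\lam}{\lambda}
\newcommand{\R}{\mathbb{R}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\RCD}{RCD}

\begin{document}

\title[Laplace comparison via the heat semigroup]
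{Laplace comparison via the heat semigroup and convergence of K\"ahler Ricci flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the integral Laplace comparison theorem of Tian, Zhang, Zhang, Zhu and Zhu for the K\"ahler Ricci flow on Fano manifolds. The conformal factor is given by an explicit formula, the comparison holds pointwise, and the only input from the flow is Perelman's estimates. Combining the construction with backward pseudolocality and general results on $\RCD$ spaces, we also obtain a short proof of the Hamilton-Tian conjecture, including the codimension 4 bound for the singular set.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Let $(M,J)$ be a Fano manifold of real dimension $n$ and let $g(0)$ be a K\"ahler metric in the class $2\pi c_1(M)$. By Cao \cite{Ca}, the normalized K\"ahler Ricci flow
\begin{equation}\label{krf}
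\pa_t g_{j\bar k}=g_{j\bar k}-R_{j\bar k}=u_{j\bar k}
\end{equation}
exists for all $t\ge0$. The function $u$ is the Ricci potential. The long time behavior of \eqref{krf} is the subject of the

\smallskip
{\it Hamilton-Tian conjecture \cite{Ti}. Along a sequence of times tending to infinity, $(M,g(t))$ converges to a shrinking K\"ahler Ricci soliton whose singular set has real codimension at least $4$.}
\smallskip

Complex dimensions 2 and 3 were settled in \cite{CW1} and \cite{TZz}, and the general case by Chen-Wang \cite{CW2} and Bamler \cite{Ba}; see also Wang-Zhu \cite{WZ}. Tian, Q.~S.~Zhang, Z.~L.~Zhang, M.~Zhu and X.~H.~Zhu \cite{TZZZZ} then found a more direct route. Their main theorem is an integral Laplace comparison for a metric $hg(t)$ conformal to $g(t)$. They take $h$ to be the square of the ground state of $-\Delta-|\Ric^-|$. To control it they use the Sobolev and Poincar\'e inequalities, volume non-inflating, Green's function bounds, the Kato bound of \cite{TZq} and several Moser iterations. The comparison then comes from the integral method of Petersen-Wei \cite{PW}.

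Two later papers rework parts of this argument. Ye-Zhu \cite{YZ} keep the ground state and its estimates, and prove a weighted Petersen-Wei theorem which improves the error in the volume comparison. Wu \cite{Wu} weakens the Kato condition and bounds the gradient of the ground state by Riesz potentials on Morrey spaces. The proof below needs neither the ground state nor the Petersen-Wei method, and it uses none of the analytic tools just listed.

We work with a time slice $g=g(t)$ in Riemannian notation: $\Delta$, $R$, $dg$ and $|B(x,r)|$ are the Laplacian, scalar curvature, volume element and volume of a geodesic ball. The second equality in \eqref{krf} reads
\begin{equation}\label{ricpot}
\Ric(X,X)=|X|^2-\tfrac12\big[\Hess u(X,X)+\Hess u(JX,JX)\big],
\end{equation}
and its trace is $R+\Delta u=n$.

\medskip
\noindent{\it Basic properties} (Perelman; see \cite{Pe}, \cite{ST}). There is a constant $A$ such that for all $t\ge0$:

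1. $|R|+|\nb u|\le A$.

2. $\diam(M,g)\le A$. The volume $|M|$ is independent of $t$ and at most $A$.

3. $|B(x,r)|\ge A^{-1}r^n$ for $0<r\le1$.
\medskip

The constant $A$ is controlled by what \cite{TZZZZ} calls the basic parameters of $g(0)$: the dimension, volume and Sobolev constant, and the norms $\|R(\cdot,0)\|_\infty$ and $\|u(\cdot,0)\|_{C^1}$. Our first theorem uses only properties 1 and 2.

\begin{theorem}\label{thlap}
On each time slice $(M,g)$ of \eqref{krf} there is a smooth function $h$ such that the following hold for all $\alpha\in(0,1)$ and $q\in[1,\infty)$.

(a). $1\le h\le2$.

(b). $\|h\|_{C^\alpha(M)}\le C_\alpha$ and $\|\nb h\|_{L^q(M)}\le C_q$.

(c). Put $\td g=hg$, let $x_0\in M$ and $\td r=d_{\td g}(x_0,\cdot)$. Away from $x_0$ and its cut locus,
\[
\psi:=\Delta_{\td g}\td r-\frac{n-1}{\td r}\le\frac{n-2}{2}\,\pa_{\td r}\ln h+C_\alpha\,\td r^{\,\alpha-1}.
\]
Moreover $\|\psi_+\|_{L^q(M,\td g)}\le C_q$.

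The constants depend only on $n$, $A$ and the indicated exponent.
\end{theorem}

The theorem of \cite{TZZZZ} consists of two-sided bounds as in (a), part (b) with $\alpha=1/2$, and the integral bound in (c) for $n<q<2n$. We also recover the volume comparison of \cite{TZZZZ} for the original metric, with the error term of \cite{YZ}. Write
\[
\theta(x,r)=\frac{|B(x,r)|}{\omega_nr^n},
\]
where $\omega_n$ is the volume of the unit ball in $\R^n$.

\begin{corollary}\label{covol}
For $\alpha\in(0,1)$ and $0<r_1\le r_2$, every time slice satisfies
\[
\theta(x,r_2)\le e^{C_\alpha r_2^\alpha}\,\theta(x,r_1).
\]
In particular $|B(x,r)|\le Cr^n$ for all $r>0$.
\end{corollary}

\begin{remark}
The idea of absorbing $\Ric^-$ in a conformal factor comes from Carron-Mondello-Tewodrose \cite{CMT2} and \cite{TZZZZ}. The substitution $f=\lam^{-1}\ln\phi$ used below, and the resulting curvature dimension condition with dimension close to $n$, are taken from \cite{CMT2}, where $\phi$ solves a Schr\"odinger equation. Identity \eqref{conf} is also used in \cite{YZ}. The integration along a geodesic in Step 3 of Section 2 is that of Wei-Wylie \cite{WW}, and was adapted to H\"older potentials by Zhang-Zhu \cite{ZZ2}. What we add is that a one-term formula for $\phi$ suffices, and that all its estimates follow from properties 1 and 2 by integration by parts and the maximum principle.
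\end{remark}

As in \cite{TZZZZ}, the comparison leads to a proof of the conjecture.

\begin{theorem}\label{thht}
Every sequence $t_i\to\infty$ has a subsequence along which $(M,g(t_i))$ converges in the Gromov-Hausdorff sense to a compact length space $X=\cR\sqcup\cS$ with the following properties.

(a). $\cS$ is closed and has Hausdorff dimension at most $n-4$. It is empty if $n=2$.

(b). $\cR$ is a smooth manifold, on which $(g(t_i),J)$ converges in $C^\infty_{loc}$ to a shrinking gradient K\"ahler Ricci soliton $(g_\infty,J_\infty)$.

(c). $X$ is the metric completion of $(\cR,g_\infty)$.
\end{theorem}

Here is an outline. Let $P_s=e^{s\Delta}$ be the heat semigroup of the fixed metric $g$, and put
\[
V=(1+|\Ric|^2)^{1/2}.
\]
This is a smooth function with $\Ric\ge-Vg$. For a small uniform $\tau>0$, the conformal factor is
\[
h=\Big(1+4n\int_0^\tau P_sV\,ds\Big)^{1/n}.
\]
We show that $P_sV\le Cs^{-1/2}$. From this it follows that $h$ is H\"older continuous and that $hg$ has Bakry-\'Emery curvature bounded below, so the Riccati inequality can be integrated directly.

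For Theorem \ref{thht} we let $\tau$ shrink with the scale. The conformal factor then tends to $1$, and blow-up limits of the original metrics are $\RCD(0,n)$ spaces. Their structure theory can therefore be quoted, and the Cheeger-Colding arguments need not be redone. The quoted results are substantial, but none of them is specific to the K\"ahler Ricci flow. They are stated in Section 3.1.

Sections 2 and 3 contain the proofs of the two theorems. The letter $C$ denotes constants which may vary from line to line. In Section 2 they depend only on $n$, $A$ and any subscripts. In Section 3 they may also depend on $g(0)$.

\section{Proof of Theorem \ref{thlap}, Laplace comparison}

We fix a time slice and proceed in four steps.

\medskip
{\it Step 1.} Heat averages of the Ricci curvature.

\begin{lemma}\label{leric}
Every Lipschitz function $\zeta$ on $M$ satisfies
\[
\int_M|\Ric|^2\zeta^2\,dg\le C\int_M\big(|\nb\zeta|^2+\zeta^2\big)\,dg .
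\]
\end{lemma}

\begin{proof}
The Einstein tensor $T=\Ric-\frac12Rg$ is divergence free and $|T|\le C|\Ric|$. Since $\Ric$ is $J$-invariant, \eqref{ricpot} gives
\[
|\Ric|^2=\langle\Ric,g-\Hess u\rangle=R-\tfrac12R\,\Delta u-\langle T,\Hess u\rangle .
\]
Multiply by $\zeta^2$ and integrate the last term by parts:
\[
\int_M|\Ric|^2\zeta^2dg=\int_M\big(R-\tfrac12R\,\Delta u\big)\zeta^2dg+2\int_M\zeta\,T(\nb u,\nb\zeta)\,dg .
\]
Here $R$, $\Delta u$ and $|\nb u|$ are bounded, so Young's inequality finishes the proof.
\end{proof}

\begin{lemma}\label{leheat}
We have $\|V\|_{L^2}\le C$, and there is a constant $C_0=C_0(n,A)\ge1$ such that
\[
P_sV\le C_0\,s^{-1/2},\qquad 0<s\le1 .
\]
\end{lemma}

\begin{proof}
The first bound is Lemma \ref{leric} with $\zeta=1$. For the second, fix $x$ and let $G=G(x,s,\cdot)$ be the heat kernel. Put $v=\ln G$ and $d\nu=G\,dg$, a probability measure, and set
\[
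I=\int|\nb v|^2d\nu,\qquad H=\int|\Hess v|^2d\nu,\qquad Q=\int|\nb v|^4d\nu .
\]
Integration by parts gives
\[
I=-\int\Delta v\,d\nu,\qquad
Q=-\int\big(|\nb v|^2\Delta v+2\Hess v(\nb v,\nb v)\big)d\nu\le C\sqrt{QH}.
\]
Hence $I^2\le nH$ and $Q\le CH$. From $\pa_sv=\Delta v+|\nb v|^2$ and Bochner's formula,
\[
I'=\int\big(2\langle\nb v,\nb\Delta v\rangle-\Delta|\nb v|^2\big)d\nu
=-2H-2\int\Ric(\nb v,\nb v)\,d\nu .
\]
Let $X$ be $\nb v$ or $J\nb v$. Then $|X|=|\nb v|$ and, as $J$ is parallel, $|\nb X|=|\Hess v|$. Therefore
\begin{align*}
\int\Hess u(X,X)\,d\nu
&=-\int\big\langle\nb u,\ \nb_XX+(\dv X+\langle X,\nb v\rangle)X\big\rangle\,d\nu\\
&\le C(\sqrt H+\sqrt Q)\sqrt I\le C\sqrt{HI}.
\end{align*}
Together with \eqref{ricpot}, this yields
\[
I'\le-2H+C\sqrt{HI}\le-H+CI\le-I^2/n+CI .
\]
So $y=e^{-Cs}I\ge0$ satisfies $y'\le-y^2/n$ for $s>0$, which forces $y\le n/s$. Thus $I\le C/s$ on $(0,1]$. Now Lemma \ref{leric} with $\zeta=\sqrt G$ gives
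\[
(P_sV(x))^2\le\int V^2d\nu\le C(1+I)\le C/s. \qedhere
\]
\end{proof}

\medskip
{\it Step 2.} The conformal factor.

We carry a parameter $\lam$. Theorem \ref{thlap} needs only $\lam=2n$, while large values are used in Section 3.

\begin{proposition}\label{prf}
For each $\lam\ge2n$ there is a smooth function $f$ with
\begin{equation}\label{fbound}
0\le f\le\lam^{-1}\ln2,\qquad\|f\|_{C^\alpha}\le C_\alpha,\qquad\|\nb f\|_{L^q}\le C_q
\end{equation}
for all $\alpha\in(0,1)$ and $q\in[1,\infty)$, and
\begin{equation}\label{fineq}
\Delta f+\lam|\nb f|^2+V\le C\lam .
\end{equation}
The constants do not depend on $\lam$.
\end{proposition}

\begin{proof}
Let $\tau=(4C_0\lam)^{-2}$. By Lemma \ref{leheat},
\begin{equation}\label{small}
\int_0^\tau\|P_sV\|_\infty\,ds\le\frac1{2\lam}\le\frac14,\qquad P_\tau V\le4C_0^2\lam .
\end{equation}
Define
\[
w=\int_0^\tau P_sV\,ds,\qquad\phi=1+2\lam w,\qquad f=\lam^{-1}\ln\phi .
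\]
Then $1\le\phi\le2$ and $\Delta w=P_\tau V-V$. Hence
\[
\Delta f+\lam|\nb f|^2=\frac{\Delta\phi}{\lam\phi}=\frac{2(P_\tau V-V)}{\phi}\le8C_0^2\lam-V,
\]
which is \eqref{fineq}. Since $f$ is a $2$-Lipschitz function of $w$, it remains to prove the last two bounds of \eqref{fbound} for $w$.

Given a smooth function $\varphi$, let $U=s|\nb P_s\varphi|^2+\frac12(P_s\varphi)^2$. Bochner's formula gives $(\pa_s-\Delta)U\le2VU$. By Duhamel's formula and \eqref{small}, the maximum $U_*$ of $U$ on $M\times[0,\tau]$ satisfies $U_*\le\frac12\|\varphi\|_\infty^2+\frac12U_*$. Thus
\[
\|\nb P_s\varphi\|_\infty\le s^{-1/2}\|\varphi\|_\infty,\qquad0<s\le\tau .
\]
We apply this at time $s/2$ to $\varphi=P_{s/2}V$, and we use the spectral theorem for the $L^2$ norm. For $0<s\le\tau$ we get
\[
\|\nb P_sV\|_\infty\le Cs^{-1},\qquad\|\nb P_sV\|_{L^2}\le s^{-1/2}\|V\|_{L^2}\le Cs^{-1/2}.
\]
By interpolation, for $q\ge2$ and $d=d(x,y)$,
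\begin{gather*}
\|\nb P_sV\|_{L^q}\le Cs^{-1+1/q},\\
|P_sV(x)-P_sV(y)|\le C\min\{s^{-1/2},d\,s^{-1}\}\le Cd^\alpha s^{-(1+\alpha)/2}.
\end{gather*}
Both right hand sides are integrable at $s=0$, which gives the bounds for $w$. The case $q<2$ follows from H\"older's inequality.
\end{proof}

\medskip
{\it Step 3.} Comparison along a geodesic.

Let $\td g=e^{2f}g$ and $F=(n-2)f$, so that $g\le\td g\le2g$. The standard formulas
\begin{align*}
\Ric_{\td g}&=\Ric-(n-2)(\Hess f-df\otimes df)-\big(\Delta f+(n-2)|\nb f|^2\big)g,\\
\Hess_{\td g}f&=\Hess f-2\,df\otimes df+|\nb f|^2g
\end{align*}
combine to give
\begin{equation}\label{conf}
\Ric_{\td g}+\Hess_{\td g}F=\Ric-(\Delta f)\,g-(n-2)\,df\otimes df .
\end{equation}
Using $\Ric\ge-Vg$, \eqref{fineq} and $\lam\ge2n$, we obtain
\begin{equation}\label{be}
\Ric_{\td g}+\Hess_{\td g}F\ge-C\lam\,\td g+\frac\lam2\,df\otimes df .
\end{equation}

Consider a minimal $\td g$-geodesic from $x_0$ with arc length $r$, and let primes denote derivatives in $r$. The Riccati inequality for $\Delta_{\td g}\td r=\psi+(n-1)/r$ and \eqref{be} give
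\[
\psi'+\frac{2\psi}r+\frac{\psi^2}{n-1}\le-\Ric_{\td g}(\pa_r,\pa_r)\le F''+C\lam .
\]
Hence $(r^2\psi)'\le r^2(F''+C\lam)$. Since $r^2\psi\to0$ as $r\to0$, two integrations by parts show that
\[
\psi(r)\le F'(r)-\frac2{r^2}\int_0^r\big(F(r)-F(s)\big)\,ds+C\lam r .
\]
By \eqref{fbound} we have $|F(r)-F(s)|\le C_\alpha r^\alpha$, and $r$ is bounded by property 2. Therefore
\begin{equation}\label{point}
\psi\le F'+C_\alpha\lam\,r^{\alpha-1}.
\end{equation}

\medskip
{\it Step 4.} The integral bound.

In polar coordinates at $x_0$ write $d\td g=\cJ(r,\xi)\,r^{n-1}dr\,d\xi$ with $\xi\in S^{n-1}$, and put $\cJ=0$ from the cut locus on. Before the cut locus $\pa_r\ln\cJ=\psi$, and $\cJ(0,\xi)=1$. Integrating \eqref{point} and using the H\"older bound for $F$ once more, we find
\begin{equation}\label{jac}
\cJ(r_2,\xi)\le e^{C_\alpha\lam r_2^\alpha}\,\cJ(r_1,\xi),\qquad0\le r_1\le r_2 .
\end{equation}

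Now take $\lam=2n$ and $h=e^{2f}$. Parts (a) and (b) follow from \eqref{fbound}, and the pointwise bound in (c) is \eqref{point}. By \eqref{jac}, $\cJ\le C$. Given $q$, choose $\alpha=1-\frac1{2q}$. Then
\[
\int_M\psi_+^q\,d\td g\le C_q\int_M|\nb f|^q\,dg+C_q\int_0^{2A}r^{-1/2}\,r^{n-1}dr\le C_q .
\]
This proves Theorem \ref{thlap}. \qed

\begin{proof}[Proof of Corollary \ref{covol}]
Take $\lam=2n$ and $x_0=x$. The volume ratio of $\td g$ at $x$ is
\[
\td\theta(r)=\omega_n^{-1}\int_{S^{n-1}}\int_0^1\cJ(sr,\xi)\,s^{n-1}ds\,d\xi ,
\]
so by \eqref{jac} the asserted inequality holds for $\td\theta$. On $B(x,r_2)$ we have $|f-f(x)|\le\delta:=C_\alpha r_2^\alpha$. For $r\le r_2$, the ball $B(x,r)$ therefore lies between the $\td g$-balls of radii $e^{f(x)\pm\delta}r$. Comparing the volume elements on $B(x,r)$ gives
\[
e^{-2n\delta}\,\td\theta\big(e^{f(x)-\delta}r\big)\le\theta(x,r)\le e^{2n\delta}\,\td\theta\big(e^{f(x)+\delta}r\big).
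\]
Use the upper bound at $r_2$ and the lower bound at $r_1$. For the last assertion let $r_1\to0$ and use property 2.
\end{proof}

\section{Proof of Theorem \ref{thht}, convergence}

\subsection{Preliminaries}

We collect the definitions and quoted results that will be used.

\medskip
(1). {\it Limit spaces.} Let $g_i=r_i^{-2}g(t_i)$, where $t_i\ge1$ and either $r_i\equiv1$ or $r_i\to0$. By property 3, Corollary \ref{covol} and Gromov's compactness theorem, any sequence $(M,g_i,dg_i,x_i)$ subconverges in the pointed measured Gromov-Hausdorff sense to a proper length space $(Y,d,\mm,y)$. We call $Y$ a {\it limit space}, and a {\it blow-up limit} if $r_i\to0$. On $Y$ we define $\theta$ by means of $\mm$; then $C^{-1}\le\theta(x,r)\le C$ for $r\le1$.

This convergence is metrizable \cite{GMS}. By diagonal arguments, the set $\cB$ of all blow-up limits is compact, and it contains every tangent cone $\lim(Y,s_j^{-1}d,s_j^{-n}\mm,x)$, $s_j\to0$, of a limit space.

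Lemma \ref{leric} with a cut-off function, together with Corollary \ref{covol}, gives $\int_{B(x,r)}|\Ric|^2dg\le Cr^{n-2}$ for $r\le1$. So if $r_i\to0$, then for each fixed $D$ and large $i$,
\begin{equation}\label{ricsmall}
\int_{B_{g_i}(x_i,D)}|\Ric_{g_i}|^2\,dg_i\le CD^{n-2}r_i^2\longrightarrow0 .
\end{equation}

\medskip
(2). {\it Backward pseudolocality} \cite[Theorem 1.5]{BZ}. For a compact Ricci flow $\hat g(s)$, $0\le s<T$, there are $\epsilon,K>0$, depending only on $n$ and a lower bound for Perelman's entropy $\nu[\hat g(0),2T]$, with the following property. Suppose $r^2\le s_0<T$, $R\le r^{-2}$ up to time $s_0$, and $|\Rm|\le r^{-2}$ on $B(x,r)$ at time $s_0$. Then $|\Rm|\le Kr^{-2}$ on $B_{\hat g(s_0)}(x,\epsilon r)\times[s_0-\epsilon^2r^2,s_0]$.

For $t\ge1$ we apply this to $\hat g(s)=(1-2s)\,g(t-1-\ln(1-2s))$ with $T=1/2$ and $s_0=(1-e^{-1})/2$. Perelman's monotonicity gives $\nu[g(t-1),1]\ge\nu[g(0),1]$. Define the curvature scale of $g(t)$ by
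\[
\rho(x)=\sup\{r\le1:\ |\Rm|\le r^{-2}\text{ on }B(x,r)\}.
\]
Shi's estimates \cite{Sh} then yield
\begin{equation}\label{shi}
|\nb^l\Rm|(x)\le C_l\,\rho(x)^{-2-l},\qquad l\ge0,\quad t\ge1 .
\end{equation}

\medskip
(3). {\it Stability} \cite{EKS}, \cite{GMS}. A closed weighted manifold $(M^n,g,e^{-F}dg)$ with
\[
\Ric+\Hess F-\frac{dF\otimes dF}{N-n}\ge-Kg
\]
for some $N>n$ is an $\RCD(-K,N)$ space. A pointed measured Gromov-Hausdorff limit of $\RCD(-K_i,N_i)$ spaces with $K_i\to0$ and $N_i\to n$ is $\RCD(0,n)$.

\medskip
(4). {\it Splitting} \cite{Gi}. If an $\RCD(0,n)$ space is a product $\R^k\times W$ and $W$ contains a line, then the space splits off $\R^{k+1}$.

\medskip
(5). {\it The measure.} If an $\RCD(0,n)$ space satisfies $\mm(B(x,r))\le Cr^n$ for all $x$ and $r\le1$, then $\mm=c\,\cH^n$ for a constant $c>0$ \cite{BGHZ}. Here $\cH^n$ is the Hausdorff measure. Both $\mm(B(y,1))$ and $\cH^n(B(y,1))$ are continuous under pointed measured convergence of $\RCD(0,n)$ spaces \cite{DG}.

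\medskip
(6). {\it Stratification} \cite{DG}. Let $(Y,d,\cH^n)$ be $\RCD(0,n)$. Then $\cH^n(B(x,r))/\omega_nr^n\to1$ as $r\to0$ for almost every $x$, and all tangent cones are metric cones. The set of points at which no tangent cone splits off $\R^{k+1}$ has Hausdorff dimension at most $k$.

\subsection{\texorpdfstring{$\epsilon$}{Epsilon} regularity, volume convergence, codimension 4}

There are again four steps.

\medskip
{\it Step 1.} The regular set.

The following is proved by Anderson's blow-up argument \cite{An}.

\begin{proposition}\label{preps}
There is $\eta\in(0,1)$ such that, on every slice with $t\ge1$, the conditions $r\le\eta$ and $\theta(x,r)>1-\eta$ imply $\rho(x)\ge\eta r$.
\end{proposition}

\begin{proof}
Otherwise there are counterexamples $(t_i,x_i,r_i)$ with constants $\eta_i\to0$. Let $D_i=\eta_i^{-1/2}$. Starting at $x_i$, replace the current point $x$ by a point of $B(x,D_i\rho(x))$ at which $\rho<\rho(x)/2$, as long as there is one. Since $M$ is compact, this stops at a point $y_i$. With $\rho_i=\rho(y_i)$ we have
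\[
\rho_i\le\eta_ir_i,\qquad d(x_i,y_i)\le2\sqrt{\eta_i}\,r_i,\qquad\rho\ge\rho_i/2\ \text{ on }B(y_i,D_i\rho_i).
\]
The ball $B(y_i,(1+2\sqrt{\eta_i})r_i)$ contains $B(x_i,r_i)$. So Corollary \ref{covol} gives $\theta(y_i,r)\ge1-o(1)$, uniformly for $r\le r_i$.

By \eqref{shi} and property 3, a subsequence of $(M,\rho_i^{-2}g(t_i),y_i)$ converges smoothly to a complete manifold. The limit is Ricci flat by \eqref{ricsmall}, and its balls about the base point have at least Euclidean volume. By Bishop's theorem it is $\R^n$. But then $\rho(y_i)\ge2\rho_i$ for large $i$, a contradiction.
\end{proof}

For a limit space $Y$ we define the singular and regular sets by
\[
\cS(Y)=\{x:\ \theta(x,r)\le1-\eta\text{ for all }r\le\eta\},\qquad\cR(Y)=Y\setminus\cS(Y).
\]
The measure of an open ball is lower semicontinuous under convergence of centers and of spaces. This has three consequences.

First, $\cS(Y)$ is closed.

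Second, when rescalings of $Y$ converge to a tangent cone, limits of singular points are singular. In particular a tangent cone at a singular point has a singular base point.

Third, if $x\in\cR(Y)$ and $y_i\to x$, then Proposition \ref{preps} applies at $y_i$, for large $i$, on a ball of fixed $g_i$-radius. By \eqref{shi}, property 3 and Cheeger-Gromov compactness, $\cR(Y)$ is a smooth K\"ahler manifold $(\cR(Y),g_Y,J_Y)$, and a subsequence converges to it in $C^\infty_{loc}$. This means that there are embeddings $\Phi_i$ into $M$ of open sets exhausting $\cR(Y)$, which tend to the identity under the Gromov-Hausdorff convergence, with $\Phi_i^*g_i\to g_Y$ and $\Phi_i^*J\to J_Y$ smoothly on compact sets. On $\cR(Y)$ the distance $d$ is locally that of $g_Y$, and $\mm=dg_Y$. If $Y\in\cB$, then $g_Y$ is Ricci flat by \eqref{ricsmall}.

\medskip
{\it Step 2.} Volume convergence for blow-up limits.

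\begin{proposition}\label{prrcd}
Every $Y\in\cB$ is an $\RCD(0,n)$ space with $\mm=\cH^n$.
\end{proposition}

\begin{proof}
Let $Y=\lim(M,g_i,dg_i,x_i)$, and let $f_i$ be given by Proposition \ref{prf} for $g(t_i)$ and $\lam=1/r_i$. Note that $e^{-F}d\td g=e^{2f}dg$, and that
\[
\frac{dF\otimes dF}{N-n}\le\frac\lam2\,df\otimes df\qquad\text{for }N=n+\frac{2n^2}\lam .
\]
After rescaling, \eqref{be} shows that $(M,e^{2f_i}g_i,e^{2f_i}dg_i)$ is $\RCD(-Cr_i,\,n+2n^2r_i)$. Since $0\le f_i\le r_i$, these spaces also converge to $Y$. By (3), $Y$ is $\RCD(0,n)$.

By (5), $\mm=c(Y)\cH^n$, and $c$ is continuous on $\cB$. By (6) there is $x\in Y$ with $\theta(x,r)\to c(Y)$ as $r\to0$. If $x$ is regular then $c(Y)=1$, and otherwise $c(Y)\le1-\eta$. So $\cB$ is the disjoint union of the compact sets $\cB_1=\{c=1\}$ and $\cB_2=\{c\le1-\eta\}$.

Suppose $Y\in\cB_2$, and let $2\delta>0$ be the distance between $\cB_1$ and $\cB_2$. For fixed $i$, the pointed space $(M,r^{-2}g(t_i),x_i)$ with its volume measure depends continuously on $r\in(0,r_i]$. As $r\to0$ it tends to $\R^n\in\cB_1$. At $r=r_i$ its distance from $\cB_1$ exceeds $\delta$ if $i$ is large. Hence this distance equals $\delta$ at some $r_i'\le r_i$. A subsequential limit at the scales $r_i'$ belongs to $\cB$, but neither to $\cB_1$ nor to $\cB_2$. This contradiction shows that $\cB_2$ is empty.
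\end{proof}

\medskip
{\it Step 3.} The codimension of the singular set.

The next proof follows a known scheme. The half-space is excluded as in Cheeger-Colding \cite{CC}. The use of slices and the first Chern form in codimension 2 goes back to Cheeger and Tian; see \cite{CCT}, \cite{Ch}. For codimension 3 compare \cite{CN}.

\begin{proposition}\label{prsplit}
If $Y\in\cB$ has a singular point and splits off $\R^k$, then $k\le n-4$.
\end{proposition}

\begin{proof}
Choose such a $Y$ with $k$ maximal, and replace it by a tangent cone at a singular point. By (6) it is a metric cone, and it still splits off $\R^k$. Thus $Y=\R^k\times C(Z)$ with base point $(0,o)$, where $o$ is the vertex and $Z$ is compact. Since $(\R^n,\cH^n)$ has no singular points, $Z$ is not empty and $k\le n-1$. Let $z:Y\to\R^k$ be the projection and $b$ the distance from $\R^k\times\{o\}$.

At a point with $b>0$, the radial direction gives a line in every tangent cone, so these cones split off $\R^{k+1}$. By maximality of $k$, the set $\{b>0\}$ is regular, and hence a smooth Ricci flat K\"ahler manifold. Along unit speed geodesics, $z$ is affine and $|z|^2+b^2$ has second derivative $2$. So $z$ and $b$ are smooth on this set, $Z$ is a closed manifold of dimension $n-k-1$, and
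\[
g_Y=|dz|^2+db^2+b^2g_Z .
\]
By (4) and maximality, $C(Z)$ contains no line, so $\diam Z<\pi$. Minimal geodesics between points of $C(Z)\setminus\{o\}$ then avoid $o$. Hence $Z$ is connected and its distance is that of $g_Z$. We must exclude $\dim Z\le2$.

If $\dim Z=2$, then $Z$ has curvature $1$ because $g_Y$ is Ricci flat, and $Z$ is orientable because $\{b>0\}$ is complex. So $Z$ is the unit sphere, contrary to $\diam Z<\pi$.

For the other two cases we fill in $Z$ inside the manifolds $(M,g_i,x_i)$ which converge to $Y$. Let $E=\{|z|\le1,\ b=1\}$, and choose $\chi\in C_c^\infty(\{b>0\})$ equal to $1$ on a neighborhood $\Omega$ of $E$. Realize the convergence in a common metric space. Extend the components of $(z,b)$ to $1$-Lipschitz functions on that space, restrict them to $(M,g_i)$ and smooth them. Then patch the result with $(z,b)\circ\Phi_i^{-1}$, using the cut-off $\chi\circ\Phi_i^{-1}$. We obtain smooth maps $(z_i,b_i):M\to\R^{k+1}$ with uniformly bounded gradients, which converge to $(z,b)$ uniformly on bounded sets and satisfy
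\[
(z_i,b_i)\circ\Phi_i=(z,b)\quad\text{on }\Omega .
\]
For a regular value $a$ of $z_i$ with $|a|<1$, put
\[
\Sigma_{i,a}=\{x\in B_{g_i}(x_i,3):\ z_i(x)=a,\ b_i(x)\le1\}.
\]
For large $i$, independently of $a$, this set lies in $B_{g_i}(x_i,2)$. Its points with $b_i=1$ are within $o(1)$ of $\Phi_i(E)$, so they lie in $\Phi_i(\Omega)$. Consequently $\Sigma_{i,a}$ is a compact orientable manifold of dimension $n-k$, and
\[
\pa\Sigma_{i,a}=\Phi_i(Z_a),\qquad Z_a=\{z=a,\ b=1\}\cong Z .
\]

If $\dim Z=0$, then $\Sigma_{i,a}$ is a compact $1$-manifold with exactly one boundary point, which is impossible.

If $\dim Z=1$, then $Z$ is a circle of length $\ell\in(0,2\pi)$. By Sard's theorem, the coarea formula and \eqref{ricsmall},
\[
\int_{|a|<1}\Big(\int_{\Sigma_{i,a}}|\Ric_{g_i}|\Big)da\le C\int_{B_{g_i}(x_i,2)}|\Ric_{g_i}|\,dg_i\longrightarrow0 .
\]
Choose regular values $a_i$ for which the inner integral tends to $0$; we may assume $a_i\to a$. The curvature of the line bundle $\det T^{1,0}M$ is $-\sqrt{-1}$ times the Ricci form. By Stokes' theorem on $\Sigma_{i,a_i}$, the holonomy of this bundle around $\Phi_i(Z_{a_i})$ tends to $1$. By smooth convergence, parallel transport of $g_Y$ around $Z_a$ has complex determinant $1$.

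On the other hand, this parallel transport is the identity on $\R^{n-2}$ and a rotation by the angle $\pm\ell$ on the orthogonal plane. It commutes with $J_Y$, so its fixed space $\R^{n-2}$ and that plane are complex subspaces. Its complex determinant is therefore $e^{\pm\sqrt{-1}\,\ell}\ne1$, a contradiction.
\end{proof}

Now let $t_i\to\infty$, let $X$ be a limit space of $g_i=g(t_i)$, and put $\cR=\cR(X)$ and $\cS=\cS(X)$. If $n=2$, Proposition \ref{prsplit} says that no blow-up limit has a singular point, so $\cS$ is empty. Let $n\ge4$. No tangent cone at a singular point of a blow-up limit splits off $\R^{n-3}$, so (6) gives
\begin{equation}\label{dimY}
\dim\cS(Y)\le n-4\qquad\text{for all }Y\in\cB .
\end{equation}
Suppose $\cH^\gamma(\cS)>0$ for some $\gamma>n-4$. By the density theorem for the Hausdorff content $\cH^\gamma_\infty$ \cite[2.10.19]{Fe}, there are $x\in\cS$, $c>0$ and $s_j\to0$ with
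\[
\cH^\gamma_\infty\big(\cS\cap\overline B(x,s_j)\big)\ge c\,s_j^\gamma .
\]
Along a subsequence the rescalings of $X$ converge to some $Y\in\cB$, and these compact sets converge to a compact subset of $\cS(Y)$. Since $\cH^\gamma_\infty$ is upper semicontinuous under Hausdorff convergence of compact sets, $\cH^\gamma_\infty(\cS(Y))\ge c$. This contradicts \eqref{dimY} and proves (a). The bounds on $\theta$ now show that $\mm(\cS)=0$ and that $\cR$ is dense.

\medskip
{\it Step 4.} The limit metric.

\noindent{\it Step 4.1.} The soliton equation.

We use the monotonicity of the average Ricci potential \cite{Pa}, \cite{PSSW}. Normalize $u$ so that $d\sigma=e^{-u}dg$ has mass $1$. Then $|u|\le C$ by the basic properties. Put $a(t)=\int u\,d\sigma$ and $v=u-a$. Differentiating \eqref{krf} and the normalization gives
\[
\pa_tu=\tfrac12\Delta u+v,\qquad\pa_t\,d\sigma=-v\,d\sigma .
\]
Let $L=\bar\pa^*\bar\pa$ act on complex functions in $L^2(\sigma)$, so that $L\varphi=-\frac12\Delta\varphi+g^{j\bar k}u_j\varphi_{\bar k}$. The Bochner formula of Futaki \cite{Fu} states that
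\begin{equation}\label{futaki}
\int|\varphi_{\bar j\bar k}|^2d\sigma=\langle(L-1)\varphi,L\varphi\rangle .
\end{equation}
In particular $L-1\ge0$ on functions of mean zero. The function
\[
\beta=(L-1)v=\tfrac12(|\nb u|^2-\Delta u)-v
\]
is uniformly bounded and has mean zero, and
\[
a'=\int\big(\tfrac12|\nb u|^2-v^2\big)d\sigma=\langle\beta,v\rangle\ge0 .
\]
Differentiating once more, we find $|a''|\le C$. Indeed, the only terms whose integrands are not obviously bounded are
\[
\tfrac12\int\Ric(\nb u,\nb u)\,d\sigma\quad\text{and}\quad
\int\langle\nb u,\nb\pa_tu\rangle\,d\sigma=\int(|\nb u|^2-\Delta u)\,\pa_tu\,d\sigma ,
\]
and the first is controlled by Lemma \ref{leheat}. Since $a$ is bounded and monotone, it follows that $a'(t)\to0$ as $t\to\infty$.

By elliptic estimates for $\Delta u=n-R$, a subsequence of $u(t_i)\circ\Phi_i$ converges in $C^\infty_{loc}(\cR)$ to a function $u_\infty$. Hence $\beta(t_i)\circ\Phi_i$ converges too. The Cauchy-Schwarz inequality for the form $L-1$ gives
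\[
|\langle\beta,\varphi\rangle|^2\le a'\,\|\bar\pa\varphi\|^2_{L^2(\sigma)},\qquad\varphi\in C^\infty(M).
\]
Transplanting test functions from $\cR$, we see that $\beta(t_i)\circ\Phi_i\to0$. Since $\beta$ is bounded and $\mm(\cS)=0$, we get $\int|\beta|\,d\sigma\to0$ along $t_i$. As $Lv$ is bounded, \eqref{futaki} yields
\[
\int|u_{\bar j\bar k}|^2d\sigma=\langle\beta,Lv\rangle\longrightarrow0 .
\]
Write $(g_\infty,J_\infty)=(g_X,J_X)$. We have shown that $\Hess u_\infty$ is $J_\infty$-invariant, that is, $\nb u_\infty$ is real holomorphic. So \eqref{ricpot} becomes $\Ric_{g_\infty}+\Hess u_\infty=g_\infty$ in the limit. This proves (b).

\medskip
\noindent{\it Step 4.2.} The distance.

As in \cite{CC}, we show that most geodesics avoid the singular set. Fix $x,y\in\cR$, $\lam\ge2n$, and $\delta\in(0,1)$ with $B(x,4\delta)\cup B(y,4\delta)\subset\cR$. Since $\cH^{n-1}(\cS)=0$, we can cover $\cS$ by finitely many balls $B(p_j,s_j)$ with $p_j\in\cS$, $s_j<\delta/2$, and $\sum s_j^{n-1}$ as small as we wish. Choose points $x_i\to x$, $y_i\to y$ and $p_{ij}\to p_j$ in $(M,g_i)$. Let $\td g_i$ be the conformal metric with parameter $\lam$, so $g_i\le\td g_i\le e^{2/\lam}g_i$. Balls below refer to $g_i$, and $i$ is large.

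Use the polar coordinates of $\td g_i$ at $x_i$. Let $\Xi_j$ be the set of directions $\xi$ whose geodesic meets $\overline B(p_{ij},2s_j)$ before the cut locus, and let $r_\xi$ be the first time at which it does. For $r\in[r_\xi-s_j,r_\xi]$ we have $r\ge\delta$, and the geodesic lies in $\overline B(p_{ij},3s_j)$. By \eqref{jac}, the volume swept out after time $r_\xi$ satisfies
\begin{align*}
\int_{\Xi_j}\int_{r_\xi}^\infty\cJ\,r^{n-1}dr\,d\xi
&\le\frac{C_{\lam,\delta}}{s_j}\int_{\Xi_j}\int_{r_\xi-s_j}^{r_\xi}\cJ\,r^{n-1}dr\,d\xi\\
&\le\frac{C_{\lam,\delta}}{s_j}\,|B(p_{ij},3s_j)|\le C_{\lam,\delta}\,s_j^{n-1}.
\end{align*}
For a suitable cover, the sum over $j$ is less than $A^{-1}\delta^n\le|B(y_i,\delta)|$. So some minimal $\td g_i$-geodesic from $x_i$ to a point of $B(y_i,\delta)$ misses all the balls $B(p_{ij},2s_j)$. Its $g_i$-length is at most $e^{1/\lam}(d(x_i,y_i)+\delta)$.

Take a limit of these curves and join its endpoint to $y$. This gives a curve in $\cR$ from $x$ to $y$ of length at most $e^{1/\lam}(d(x,y)+\delta)+\delta$. Letting $\delta\to0$ and $\lam\to\infty$, we conclude that $d$ restricts to the length distance of $g_\infty$ on $\cR$. Since $\cR$ is dense, (c) follows. Theorem \ref{thht} is proved. \qed

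\section{Remark}

Some of the intermediate statements were known by other methods. Lemma \ref{leric} follows from the Kato bound and the embedding lemma of Tian-Zhang \cite{TZq}, and the Morrey bound behind \eqref{ricsmall} is also proved there. The estimate $I\le C/s$ in Lemma \ref{leheat} is an integrated form of the Li-Yau inequality of Zhang-Zhu \cite{ZZ1}, whose proof uses that Kato bound and Gaussian estimates. Our derivation is the classical Fisher information computation \cite{BE}, with the Ricci term integrated by parts.

Volume convergence under a strong Kato bound is the subject of Carron-Mondello-Tewodrose \cite{CMT1}, who also use $\RCD(0,n)$ spaces as models at small scales. Proposition \ref{prrcd} does not rely on their theorem. In the present setting Proposition \ref{preps} leaves a gap in the possible values of $c(Y)$, so a connectedness argument is enough.

\end{document}
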